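\documentclass[10pt,oneside]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[all]{xy}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{xxthm}{Theorem}
\renewcommand{\thexxthm}{\Alph{xxthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\sub}{\mathcal{S}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\QGsp}{G\mathrm{Sp}^{O}_{\bQ}}
\newcommand{\weyl}{\mathrm{Weyl}_{\bQ}(G)}
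\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Mod}{\mathrm{Mod}\text{-}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator*{\colim}{colim}

\title{A short classification of rational \texorpdfstring{$G$}{G}-spectra for profinite \texorpdfstring{$G$}{G}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $G$ any profinite group, we give a short proof of the theorem of Barnes and Sugrue that rational $G$-spectra are Quillen equivalent to chain complexes of rational Weyl-$G$-sheaves. We match generators of the two categories directly, by sending a map of spheres to its degrees on fixed points. The only homotopical calculation we quote is the non-equivariant rational Hurewicz theorem, and the case of finite groups is not assumed.

The same generators show that the algebraic model has homological dimension at most one when $G$ has countably many open subgroups. This corrects a formula of Barnes and Sugrue.
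\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Equivariant cohomology theories with rational values are represented by rational $G$-spectra. An \emph{algebraic model} for these spectra is an abelian category whose chain complexes have the same homotopy theory, so that questions about cohomology theories become questions in homological algebra. For finite groups such a model was found by Greenlees and May \cite[Appendix A]{GM}, and lifted to model categories by Schwede and Shipley \cite[Example 5.1.2]{SS}. Barnes \cite{Barnes} treated the $p$-adic integers. Barnes and Sugrue \cite{BS}, following Sugrue's thesis \cite{Sugrue}, gave a model for every profinite group in terms of sheaves on the space of closed subgroups.

We know of two proofs of the profinite case. That of \cite{BS} uses tom Dieck splitting and tilting theory to reach modules over the stable orbit category, and then uses transfers and spans to identify these with Mackey functors. It ends with the equivalence between Mackey functors and sheaves, which is established in a separate paper \cite{BSmackey} by a study of idempotents in Burnside rings. The proof of Balchin, Barnes and Barthel \cite{BBB} gives a symmetric monoidal equivalence of $\infty$-categories. It shows that both $G$-spectra and derived categories of equivariant sheaves are colimits over the finite quotients of $G$, and extends Wimmer's model for finite groups \cite{Wimmer} over these colimits.

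Here we compare spectra with sheaves directly. We need no splitting theorem, transfers, Burnside rings, Mackey functors or colimits of categories.

\subsection{Main results}

Write $\sub G$ for the space of closed subgroups of a profinite group $G$. A rational Weyl-$G$-sheaf is a $G$-equivariant sheaf of $\bQ$-modules on $\sub G$ in which each subgroup $K$ acts trivially on the stalk at $K$. These sheaves form an abelian category $\weyl$. Our purpose is to reprove the main theorem of \cite{BS}.

\begin{xxthm}[Theorem \ref{thm:main}]\label{thm:A}
Let $G$ be any profinite group. The model category $\QGsp$ of rational $G$-spectra is connected to $\Ch(\weyl)$ by a zig-zag of Quillen equivalences.
\end{xxthm}

Our comparison respects products, so the symmetric monoidal equivalence of \cite{BBB} follows formally (Corollary \ref{cor:monoidal}).

The paper \cite{BS} also states a formula for the homological dimension of $\weyl$ in terms of the Cantor--Bendixson rank of $\sub G$. We do not reprove that formula, because the next result shows that it fails for $\bZ_p \times \bZ_q$ with $p \neq q$ (Example \ref{ex:counter}). This does not affect the classification.

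\begin{xxthm}[Theorem \ref{thm:hereditary}]
If $G$ has countably many open subgroups, then $\weyl$ has homological dimension at most one.
\end{xxthm}

\subsection{Future questions}

We have not tried to make the Quillen equivalences themselves monoidal, nor have we studied change of groups. We also leave open the homological dimension when $G$ has uncountably many open subgroups.

\subsection{Strategy of the classification}

A finite $G$-set $A$ gives a spectrum $\Sigma^\infty A_+$. It also gives a sheaf $P_A$, whose stalk at $K$ has the fixed set $A^K$ as a basis. Let $\mcO_G$ and $\mcP_G$ be the categories formed by these spectra and these sheaves. The proof is summarised by the diagram
\[
\xymatrix@C+0.6cm{
\QGsp \ar@{<->}[r]^-{\simeq} & \Ch(\Mod \mcO_G) \ar@{<->}[d]^-{\cong} \\
\Ch(\weyl) \ar[r]^-{\simeq} & \Ch(\Mod \mcP_G).
}
\]
The horizontal arrows come from general Morita theory. There are two things to check.

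First, taking degrees on fixed points identifies $\mcO_G$ with $\mcP_G$, and there are no rational stable maps between the $\Sigma^\infty A_+$ in non-zero gradings (Theorem \ref{thm:degree}). Both facts come from one induction on cells. The key observation is that in a multiple of the regular representation, passing to a proper subgroup at least \emph{doubles} the dimension $d$ of the fixed space. Proper subgroups therefore contribute nothing below dimension $2d$, and this is also the range of the rational Hurewicz theorem.

Second, the $P_A$ are small projective generators of $\weyl$ (Proposition \ref{prop:generators}). This is proved by averaging sections.

Several ingredients have precedents. The use of tilting theory follows \cite{SS,Barnes,BS}. For the $p$-adic integers, the $P_A$ correspond to the generators used in \cite[Section 4]{Barnes}. The functors which they corepresent appear in \cite{BSmackey}, as does the fact that germs extend to equivariant sections. Generators for categories of equivariant sheaves are also used in \cite{BBB} and, for compact Lie groups, by Greenlees \cite{Greenlees}. Detecting maps by their degrees on fixed points is the idea of the equivariant Hopf theorem, see Segal \cite{Segal} and tom Dieck \cite[Section 8.4]{tD}. For finite groups the resulting rational calculation of stable maps is well known \cite[Appendix A]{GM}, and L\"uck \cite[Section 6.5]{Lueck} computes rational equivariant cohomotopy using Hurewicz maps on fixed points. Our contribution is the short route from these ideas to Theorem \ref{thm:A}.

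\section{Basics on spectra and sheaves for profinite \texorpdfstring{$G$}{G}}

We fix notation and describe the two categories to be compared. Throughout, $G$ is a profinite group and $N$ denotes an open normal subgroup. Homology is taken with rational coefficients.

\subsection{Profinite groups}

The space $\sub G = \lim_N \sub(G/N)$ is profinite, and $G$ acts on it continuously by conjugation. By compactness, a function on $\sub G$ is locally constant exactly when there is an $N$ such that its value at $K$ depends only on $KN$. In particular, if $H$ is an open subgroup, then $\sub H = \{K \mid K \leqslant H\}$ is open and closed in $\sub G$.

Actions on finite sets and on finite dimensional representations are assumed to be continuous, so each factors through some $G/N$. If $N$ acts trivially on $X$, then $X^K = X^{KN}$ for all $K \in \sub G$.

\subsection{Rational spectra}\label{subsec:spectra}

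The model category $\QGsp$ consists of orthogonal $G$-spectra on a complete universe. Its weak equivalences are the maps inducing isomorphisms on $\pi_*^H(-) \otimes \bQ$ for all open $H$. It is the rationalisation \cite[Section 2]{Barnes} of Fausk's stable model structure \cite[Theorem 4.4]{Fausk}. It is cofibrantly generated, proper, stable, monoidal and topological, hence also simplicial.

In the homotopy category, $\Sigma^\infty G/H_+$ corepresents $\pi_*^H(-) \otimes \bQ$, by \cite[Lemma 4.6]{Fausk} and rationalisation. Homotopy groups preserve sums and detect weak equivalences, so the $\Sigma^\infty A_+$, for $A$ a finite $G$-set, are compact generators. Writing out the definition of the homotopy groups gives
\begin{equation}\label{eq:stable}
[\Sigma^\infty A_+, \Sigma^\infty B_+]^{\bQ}_n
= \colim_V \, [S^{V+n} \wedge A_+, S^V \wedge B_+]^G \otimes \bQ
\qquad (n \in \bZ),
\end{equation}
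see also \cite[Corollary 7.2]{Fausk}. Here $V$ runs over the finite dimensional subrepresentations of the universe, and the brackets on the right denote based $G$-homotopy classes of maps of spaces. For $n<0$, we take $V \supseteq \bR^{-n}$ and write $V+n$ for the orthogonal complement. For $n=0$, maps are composed by composing representatives with a common $V$.

\subsection{Weyl sheaves}

\begin{definition}
A \emph{rational Weyl-$G$-sheaf} is a sheaf space of $\bQ$-modules $E \to \sub G$ with a continuous action of $G$ which covers conjugation, is linear on stalks, and has each $K \in \sub G$ acting trivially on $E_K$. The maps of $\weyl$ are the $G$-equivariant maps of sheaves of $\bQ$-modules.
\end{definition}

Kernels, cokernels and direct sums of the underlying sheaves inherit $G$-actions. They are computed on stalks, so they preserve the condition on $E_K$. Thus $\weyl$ is a cocomplete abelian category.

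\begin{definition}
For a finite $G$-set $A$, let $P_A$ be the subsheaf of the constant sheaf $\sub G \times \bQ[A]$ with stalks
\[
(P_A)_K = \bQ[A^K].
\]
This is a subsheaf because the set of $K$ fixing a given $a \in A$ is the open set $\sub G_a$, where $G_a$ is the stabiliser of $a$. The diagonal action makes $P_A$ a Weyl-$G$-sheaf, and $P_{A \amalg B} = P_A \oplus P_B$.
\end{definition}

A map $\varphi \colon P_A \to P_B$ is a $G$-equivariant family of linear maps $\varphi_K \colon \bQ[A^K] \to \bQ[B^K]$ such that each function $K \mapsto \varphi_K(a)$ is locally constant on $\sub G_a$. Extend these finitely many functions by zero to $\sub G$. The last condition then says that, for some $N$ acting trivially on $A$ and $B$, we have $\varphi_K = \varphi_{KN}$ for all $K$. Hence, with $N$ running over such subgroups,
\begin{equation}\label{eq:sheafmaps}
\Hom(P_A,P_B) = \bigcup_N M_N(A,B),
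\qquad
M_N(A,B) = \Big( \prod_{N \leqslant K \leqslant G} \Hom_{\bQ}\big(\bQ[A^K],\bQ[B^K]\big) \Big)^G .
\end{equation}

\section{Degrees and the stable orbit category}

The aim of this section is Theorem \ref{thm:degree}, which identifies \eqref{eq:stable} with \eqref{eq:sheafmaps} one term at a time.

\subsection{A rational Hopf theorem}

We use the rational Hurewicz theorem in the following form, see \cite{KK}. If $d \geqslant 2$ and $X$ is $(d-1)$-connected, then $\pi_j(X) \otimes \bQ \to \rH_j(X)$ is bijective for $1 \leqslant j \leqslant 2d-2$ and surjective for $j = 2d-1$.

Fix a finite group $F$ and an integer $m \geqslant 2$, and put $d(K) = m\,|F:K|$ for $K \leqslant F$. Fix also a based $F$-space $Y$ such that each $Y^K$ is a wedge of $d(K)$-spheres, possibly a point. For a based $F$-space $Z$, set
\[
T(Z) = [Z,Y]^F \otimes \bQ,
\qquad
U(Z) = \Big( \prod_{K \leqslant F} \Hom_{\bQ}\big( \rH_{d(K)}(Z^K), \rH_{d(K)}(Y^K) \big) \Big)^F .
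\]
We only use $T(Z)$ when $Z$ is a suspension and the group $[Z,Y]^F$ is abelian. Sending $f$ to the family $(f^K_*)_K$ then defines a natural linear map $h \colon T(Z) \to U(Z)$.

\begin{proposition}\label{prop:hopf}
Let $Z = \Sigma^2 X$, where $X$ is a finite based $F$-CW-complex.
\begin{enumerate}
\item If $\dim Z^L \leqslant 2d(L)-1$ for all $L \leqslant F$, then $h$ is surjective.
\item If $\dim Z^L \leqslant 2d(L)-2$ for all $L \leqslant F$, then $h$ is bijective.
\end{enumerate}
\end{proposition}

\begin{proof}
We first calculate $h$ on a sphere $C = F/L_+ \wedge S^j$ with $1 \leqslant j \leqslant 2d(L)-1$. The factor of $U(C)$ indexed by $K$ is zero unless $K$ is conjugate to a subgroup of $L$ and $d(K)=j$. If $K$ is conjugate to a proper subgroup of $L$, then
\[
d(K) \geqslant 2d(L) > j.
\]
So only the conjugates of $L$ contribute. An invariant family thus amounts to its component at $L$, which can be any map equivariant for $W = N_F(L)/L$. Since $C^L = W_+ \wedge S^j$, we obtain
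\[
U(C) = \Hom_{\bQ}\big( \rH_{d(L)}(S^j), \rH_{d(L)}(Y^L) \big) = \rH_j(Y^L),
\]
where the last two groups both vanish unless $j = d(L)$. Also $T(C) = \pi_j(Y^L) \otimes \bQ$, and $h$ is the Hurewicz map of $Y^L$. Hence $h$ is surjective on $C$, and is bijective if $j \leqslant 2d(L)-2$.

We now prove (1), and afterwards (2), by induction on the number of cells of $X$. Both are trivial for a point. Let $X'$ be obtained from $X$ by removing one equivariant cell of top dimension, other than the basepoint, and put $Z' = \Sigma^2 X'$. Then $Z/Z' = F/L_+ \wedge S^j$ for some $L$ and some $j$ with $2 \leqslant j \leqslant \dim Z^L$. The Puppe sequence of $X' \subseteq X$ contains the segment
\[
C \longrightarrow Z' \longrightarrow Z \longrightarrow \Sigma C \longrightarrow \Sigma Z',
\qquad
C = \Sigma(X/X') = F/L_+ \wedge S^{j-1},
\]
in which every map is a suspension. It gives a commutative diagram
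\[
\xymatrix{
T(\Sigma Z') \ar[r] \ar[d]^h & T(\Sigma C) \ar[r] \ar[d]^h & T(Z) \ar[r] \ar[d]^h & T(Z') \ar[r] \ar[d]^h & T(C) \ar[d]^h \\
U(\Sigma Z') \ar[r] & U(\Sigma C) \ar[r] & U(Z) \ar[r] & U(Z') \ar[r] & U(C).
}
\]
The top row is exact. So is the bottom row, since it arises from the homology sequences of the pairs $(X^K, X'^K)$ by applying $\Hom_{\bQ}$, products and $F$-invariants, all of which are exact over $\bQ$.

In case (1), $h$ is surjective on $Z'$ by induction. By the calculation for spheres, it is surjective on $\Sigma C$ and injective on $C$. The four lemma shows that it is surjective on $Z$.

In case (2), $h$ is injective on $Z'$ by induction and on $\Sigma C$ by the calculation for spheres. It is surjective on $\Sigma Z'$ by (1). The other four lemma shows that it is injective on $Z$, and it is surjective on $Z$ by (1).
\end{proof}

\subsection{The stable orbit category}

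We return to the profinite group $G$. Let $A$ and $B$ be finite $G$-sets and let $f \colon S^V \wedge A_+ \to S^V \wedge B_+$ be a based $G$-map. For $K \in \sub G$, write $o_K$ for the one dimensional space $\rH_{\dim V^K}(S^{V^K})$. On homology, $f^K$ induces a map
\[
o_K \otimes \bQ[A^K] \longrightarrow o_K \otimes \bQ[B^K],
\]
which is $1 \otimes D(f)_K$ for a unique linear map $D(f)_K$. In other words, $D(f)_K$ is the matrix of degrees of $f^K$.

The family $D(f)$ is $G$-equivariant, because $f$ is equivariant and $g \in G$ acts by the same isomorphism $o_K \to o_{gKg^{-1}}$ in the source and the target. If $N$ acts trivially on $V$, $A$ and $B$, then $f^K = f^{KN}$. So $D(f)$ is a map $P_A \to P_B$ lying in $M_N(A,B)$. Degrees are unchanged by homotopy and suspension, and they respect sums, identities and composition. By \eqref{eq:stable}, we obtain linear maps
\[
D \colon [\Sigma^\infty A_+, \Sigma^\infty B_+]^{\bQ}_0 \longrightarrow \Hom(P_A,P_B)
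\]
which preserve identities and composition.

\begin{theorem}\label{thm:degree}
For finite $G$-sets $A$ and $B$, the map $D$ is an isomorphism, and $[\Sigma^\infty A_+, \Sigma^\infty B_+]^{\bQ}_n = 0$ for $n \neq 0$.
\end{theorem}

\begin{proof}
Fix $n \in \bZ$. Every representation of $G$ factors through a finite quotient, and so embeds in a multiple of the regular representation of that quotient. The representations
\[
V \cong \bR[G/N]^{m}, \qquad m \geqslant |n|+2, \quad N \text{ acting trivially on } A \text{ and } B,
\]
are therefore cofinal in \eqref{eq:stable}. Given such a $V$, put
\[
F = G/N, \qquad Y = S^V \wedge B_+, \qquad Z = S^{V+n} \wedge A_+ .
\]
For $K \leqslant F$ we have $\dim V^K = m\,|F:K| = d(K)$. So $Y^K$ is a wedge of $d(K)$-spheres, and $Z^K$ is a wedge of spheres of dimension
\[
d(K)+n \leqslant d(K)+m-2 \leqslant 2d(K)-2.
\]
Representation spheres of finite groups are finite equivariant CW-complexes \cite{Illman}, and $V+n$ has at least two trivial summands. Hence Proposition \ref{prop:hopf} applies, and the term of \eqref{eq:stable} at $V$ is isomorphic to $U(Z)$.

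If $n \neq 0$, then every $\rH_{d(K)}(Z^K)$ vanishes, so $U(Z)=0$ and the colimit is zero. If $n=0$, then $U(Z) = M_N(A,B)$ and $h = D$. Thus $D$ is injective on the term at $V$, with image $M_N(A,B)$. It is therefore injective on the colimit, and it is surjective by \eqref{eq:sheafmaps}.
\end{proof}

\section{The classification}

It remains to show that the $P_A$ generate the category of Weyl sheaves, and to apply Morita theory.

\subsection{Projective generators}

Let $E$ be a Weyl-$G$-sheaf and let $H$ be an open subgroup of $G$. Then $H$ acts on the sections $\Gamma(\sub H,E)$ by $(g \cdot s)(K) = g\,s(g^{-1}Kg)$.

\begin{lemma}\label{lem:represent}
There is a natural isomorphism $\Hom(P_{G/H},E) \cong \Gamma(\sub H,E)^H$, which sends $\varphi$ to the section $K \mapsto \varphi_K(eH)$.
\end{lemma}

\begin{proof}
A coset $gH$ is fixed by $K$ exactly when $g^{-1}Kg \leqslant H$. Given an $H$-fixed section $s$, define $\varphi_K(gH) = g\,s(g^{-1}Kg)$ for such cosets, and extend linearly. The formula is independent of the representative $g$ because $s$ is $H$-fixed. It is continuous in $K$ and $G$-equivariant, so it defines a map of Weyl sheaves. Equivariance forces this formula, so the two constructions are mutually inverse.
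\end{proof}

An object $P$ is called \emph{small} if $\Hom(P,-)$ preserves direct sums.

\begin{proposition}\label{prop:generators}
The sheaves $P_A$ are small projective generators of $\weyl$.
\end{proposition}

\begin{proof}
Let $H$ be open and let $s \in \Gamma(\sub H,E)$. Consider the continuous maps $H \times \sub H \to E$ sending $(g,K)$ to $(g \cdot s)(K)$ and to $s(K)$. They lift the same map to $\sub G$, and $E \to \sub G$ is a local homeomorphism, so the set on which they agree is open. This set contains $\{e\} \times \sub H$. By compactness of $\sub H$, some $N \leqslant H$ fixes $s$. The average
\[
\av_H(s) = \frac{1}{|H:N|} \sum_{gN \in H/N} g \cdot s
\]
is independent of $N$. It defines a natural linear retraction of $\Gamma(\sub H,E)$ onto $\Gamma(\sub H,E)^H$.

By Lemma \ref{lem:represent}, the functor $\Hom(P_{G/H},-)$ is thus a retract of $\Gamma(\sub H,-)$. The latter preserves epimorphisms and direct sums, since every open cover of $\sub H$ is refined by a finite partition into open sets. So $P_{G/H}$ is small and projective, and hence so is each $P_A$.

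To prove generation, we show that every germ $x \in E_K$ is in the image of a map from some $P_{G/H}$. Represent $x$ by a section over an open and closed set, and extend by zero to get $s \in \Gamma(\sub G,E)$. Choose $N$ fixing $s$, and put
\[
H = KN, \qquad t = \av_H(s|_{\sub H}).
\]
Each coset in $H/N$ has a representative $k \in K$, and $(k \cdot s)(K) = kx = x$ because $E$ is a Weyl sheaf. Hence $t(K)=x$, and the map $P_{G/H} \to E$ corresponding to $t$ has $x$ in its image.
\end{proof}

\subsection{Tilting theory}

For a small additive category $\mcR$, let $\Mod \mcR$ be the category of additive functors from $\mcR^{\mathrm{op}}$ to abelian groups. The category $\Ch(\Mod \mcR)$ has a \emph{projective} model structure, whose weak equivalences are the homology isomorphisms and whose fibrations are the epimorphisms. We quote two general theorems, neither of which involves group actions.

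\begin{theorem}[{Freyd, see \cite[Theorem 3.1]{Mitchell}}]\label{thm:freyd}
Let $\mcR$ be the full subcategory on a set of small projective generators of a cocomplete abelian category. Then $E \mapsto \Hom(-,E)|_{\mcR}$ is an equivalence from that abelian category to $\Mod \mcR$.
\end{theorem}

\begin{theorem}[{Schwede and Shipley \cite[Theorem 5.1.1]{SS}}]\label{thm:tilting}
Let $\mcC$ be a simplicial, cofibrantly generated, proper, stable model category. Let $\mcR$ be the full subcategory of its homotopy category on a set of compact generators. If $[X,X']_n = 0$ for all $X,X' \in \mcR$ and all $n \neq 0$, then $\mcC$ is connected to $\Ch(\Mod \mcR)$ by a zig-zag of Quillen equivalences.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $G$ be any profinite group. Then $\Ch(\weyl)$ has a projective model structure, and it is connected to $\QGsp$ by a zig-zag of Quillen equivalences.
\end{theorem}

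\begin{proof}
Let $A$ run over a set of representatives for the finite $G$-sets. Let $\mcO_G$ be the full subcategory of the homotopy category of $\QGsp$ on the $\Sigma^\infty A_+$, and let $\mcP_G$ be the full subcategory of $\weyl$ on the $P_A$.

The vanishing statement of Theorem \ref{thm:degree} lets us apply Theorem \ref{thm:tilting}, which connects $\QGsp$ to $\Ch(\Mod \mcO_G)$. The rest of Theorem \ref{thm:degree} says that $D \colon \mcO_G \to \mcP_G$ is an additive equivalence. By Proposition \ref{prop:generators} and Theorem \ref{thm:freyd}, we obtain
\[
\Mod \mcO_G \simeq \Mod \mcP_G \simeq \weyl.
\]
An equivalence of abelian categories preserves and reflects epimorphisms and homology isomorphisms. It therefore carries the projective model structure to $\Ch(\weyl)$ and gives the last Quillen equivalence.
\end{proof}

This completes the proof of Theorem \ref{thm:A}. We also recover the following result of \cite{BBB}.

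\begin{corollary}\label{cor:monoidal}
The symmetric monoidal $\infty$-categories underlying $\QGsp$ and $\Ch(\weyl)$ are equivalent.
\end{corollary}

\begin{proof}
Let $\mcC$ be a presentably symmetric monoidal stable $\infty$-category. Let $\mcR$ be a small full subcategory of compact generators which contains the unit, is closed under finite sums and tensor products, and has no maps in non-zero gradings. Then $\mcR$ is an ordinary symmetric monoidal category. By the universal properties of Day convolution and stabilisation \cite[Sections 4.8.1 and 4.8.2]{HA}, its inclusion extends to a colimit-preserving symmetric monoidal functor
\[
\mathrm{Fun}^{\times}(\mcR^{\mathrm{op}},\mathrm{Sp}) \longrightarrow \mcC,
\]
where the source consists of the functors preserving finite products. This functor matches the compact generators of the two sides and is an equivalence on their mapping spectra. Hence it is an equivalence.

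We have $\Sigma^\infty A_+ \wedge \Sigma^\infty B_+ \cong \Sigma^\infty (A \times B)_+$ and $P_A \otimes P_B \cong P_{A \times B}$, and the one-point set gives both units. In particular, the projective model structure is monoidal, and the preceding paragraph applies to both $\mcO_G$ and $\mcP_G$. Finally, $D$ is symmetric monoidal. Indeed, $D(f \wedge f') = D(f) \otimes D(f')$ by the K\"unneth theorem, and on both sides the coherence isomorphisms are induced by those of $G$-sets.
\end{proof}

\section{Homological dimension of Weyl sheaves}

The homological dimension of $\weyl$ is the supremum of the injective dimensions of its objects. Formula \eqref{eq:sheafmaps} lets us bound it by Kaplansky's argument that a countable von Neumann regular ring is hereditary \cite{Kaplansky}. Nothing above depends on this section.

\begin{theorem}\label{thm:hereditary}
If $G$ has countably many open subgroups, then $\weyl$ has homological dimension at most one.
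\end{theorem}

\begin{proof}
Any map $\varphi \colon P_A \to P_B$ lies in some $M_N(A,B)$. It is thus a list of maps of modules over the finite groups $N_G(K)/K$, one for each conjugacy class of subgroups $K \geqslant N$. Maschke's theorem gives $\psi \in M_N(B,A)$ with $\varphi\psi\varphi = \varphi$. The image of $\varphi$ equals that of the idempotent $\varphi\psi$, so it is a summand of $P_B$.

Let $E$ be a subobject of $P_B$. By the hypothesis and \eqref{eq:sheafmaps}, the category $\mcP_G$ has countably many maps. List those with target $P_B$ and image in $E$, and let $E_i$ be the sum of the first $i$ images. By Proposition \ref{prop:generators}, $E$ is the union of the chain $0 = E_0 \subseteq E_1 \subseteq \cdots$. Each $E_i$ is the image of a single map from some $P_A$, so it is a summand of $P_B$, and hence of $E_{i+1}$. It follows that $E \cong \bigoplus_i E_{i+1}/E_i$ is projective.

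Now let $I \to J$ be an epimorphism with $I$ injective. For any $E \subseteq P_B$, a map $E \to J$ lifts to $I$ and so extends over $P_B$. By Baer's criterion in $\Mod \mcP_G$, the object $J$ is injective. Every object embeds in an injective, so every object has an injective resolution of length at most one.
\end{proof}

\begin{example}\label{ex:counter}
Let $G = \bZ_p \times \bZ_q$ be the product of the $p$-adic and $q$-adic integers, for distinct primes $p$ and $q$. Then $\sub G = \sub \bZ_p \times \sub \bZ_q$, and each factor is a convergent sequence together with its limit. It takes exactly three rounds of removing isolated points to exhaust this space, so it is scattered of Cantor--Bendixson rank $3$ in the convention of \cite{BS}. The formula of \cite[Section 5]{BS} gives homological dimension $2$, whereas Theorem \ref{thm:hereditary} shows that the dimension is at most $1$.

Similarly, for $G = \prod_p \bZ_p$ the space $\sub G = \prod_p \sub \bZ_p$ has no isolated points, and the dimension is at most $1$. So the conjecture of \cite[Section 5]{BS}, which predicts infinite dimension in this case, also fails.
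\end{example}

\end{document}
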